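\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand\ab{\mathsf{a}}
\newcommand\AND{\quad\text{and}\quad}
\newcommand\Bc{\mathcal{B}}
\newcommand\bd{\partial}
\newcommand\Hb{{\mathbb H}}
\newcommand\Hc{{\mathcal H}}
\newcommand\Lap{\mathfrak L}
\newcommand\la{\lambda}
\newcommand\of{\mathfrak{o}}
\newcommand\pp{\mathsf{p}}
\newcommand\qq{\mathsf{q}}
\newcommand\R{\mathbb{R}}
\newcommand\Sol{\mathsf{Sol}}
\newcommand\xf{\mathfrak{x}}
\newcommand\zf{\mathfrak{z}}
\numberwithin{equation}{section}

\newtheoremstyle{mythm}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\newtheoremstyle{mydef}{9pt}{9pt}{\normalfont}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{mythm}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{pro}[equation]{Proposition.}
\newtheorem{lem}[equation]{Lemma.}
\theoremstyle{mydef}
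\newtheorem{rmk}[equation]{Remark.}

\begin{document}
\title[A three-point inequality on $\Sol(\pp,\qq)$]
{A three-point inequality and harmonic functions on $\Sol(\pp,\qq)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The group $\Sol(\pp,\qq)$ is the horocyclic product of two hyperbolic planes.
Brofferio, Salvatori and Woess used Martin boundary theory to find all minimal
positive eigenfunctions of its Laplacian with vertical drift, and to split
every positive eigenfunction into two that come from the planes. We give a
short proof of both results, for every drift and every eigenvalue, including
the bottom of the positive spectrum. The minimum principle shows that positive
eigenfunctions satisfy $h(x,y,z) \le h(x',y,z) + h(x,y',z)$, and the splitting
follows by taking a greatest harmonic minorant. On $\Sol(\pp,\qq)$ itself, we
need only the group law and local facts about elliptic equations.
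\end{abstract}

\maketitle
\baselineskip 15pt

\section{Introduction}\label{sect:intro}

For real $\pp,\qq>0$, the Lie group $\Sol=\Sol(\pp,\qq)$ is $\R^3$ with the
multiplication
\begin{equation}\label{eq:product}
(x,y,z)\cdot(x',y',z') = \bigl(x+e^{\pp z}x',\; y+e^{-\qq z}y',\; z+z'\bigr)
\end{equation}
and the identity $\of=(0,0,0)$. Its Laplacian with vertical drift $\ab\in\R$ is
$$
\Lap_{\ab} = \frac12\left(e^{2\pp z}\frac{\bd^2}{\bd x^2}
+ e^{-2\qq z}\frac{\bd^2}{\bd y^2} + \frac{\bd^2}{\bd z^2}\right)
+ \ab\,\frac{\bd}{\bd z}\,.
$$
This note gives a simpler proof of the main theorem of
{\sc Brofferio, Salvatori and Woess}~\cite[Thm.~6.6]{BSW}, which lists the
minimal positive eigenfunctions of $\Lap_\ab$. (The limit theorems for Brownian
motion in that paper are a separate subject and are not treated here.)

Some notation is needed to describe the theorem. For $\la\in\R$, let
$\Hc=\Hc(\Lap_\ab,\la)$ be the space of real $C^2$-functions on $\Sol$ with
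$\Lap_\ab h=\la h$, and let $\Hc^+=\Hc^+(\Lap_\ab,\la)$ be the cone of the
non-negative ones. We use the same notation for other operators. An element $h$
of such a cone is \emph{minimal} if it has value $1$ at the origin and every
element $f\le h$ of the cone is a constant multiple of $h$.

The maps $(x,y,z)\mapsto(x,z)$ and $(x,y,z)\mapsto(y,-z)$ send $\Sol$ onto the
hyperbolic planes $\Hb(\pp)$ and $\Hb(\qq)$, where $\Hb(\pp)$ is $\R^2$ with
the metric $e^{-2\pp z}dx^2+dz^2$. On functions of $(x,z)$, our operator acts as
$$
\Lap_\ab^{\Hb(\pp)} = \frac12\left(e^{2\pp z}\frac{\bd^2}{\bd x^2}
+ \frac{\bd^2}{\bd z^2}\right) + \ab\,\frac{\bd}{\bd z}\,,
$$
and on functions of $(y,-z)$ it acts as $\Lap_{-\ab}^{\Hb(\qq)}$. For
$\la\ge-\ab^2/2$ and $\xi\in\R$, the \emph{modified Poisson kernel} is
\begin{equation}\label{eq:Poisson}
P_{\pp,\ab,\la}\bigl((x,z),\xi\bigr) = e^{(\kappa-\ab)z}
\left(\frac{\xi^2+1}{(\xi-\pp x)^2+e^{2\pp z}}\right)^{\frac12+\frac{\kappa}{\pp}},
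\quad\text{where}\quad \kappa=\sqrt{\ab^2+2\la}\,.
\end{equation}
The theorem says that the minimal elements of $\Hc^+$ are these kernels, their
counterparts on $\Hb(\qq)$ and, only when $\kappa=0$, the function
$e^{-\ab z}$. It is accompanied by a \emph{splitting} \cite[Cor.~6.3]{BSW}:
every $h\in\Hc^+$ is a sum of two elements of $\Hc^+$, one independent of $y$
and the other independent of $x$.

Results of this kind began with the Diestel-Leader graphs, which are horocyclic
products of two trees. {\sc Woess}~\cite{Wo} proved the splitting for nearest
neighbour random walks on them and deduced the list of minimal harmonic
functions. He used that a horizontal slab of such a graph has finite connected
components, which has no analogue in $\Sol$.
{\sc Brofferio and Woess}~\cite{BrWo} simplified and extended this work by
reversing the order. They first study minimal functions as limits of Martin
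kernels, and then obtain the splitting from the Poisson-Martin representation.
Martin boundary theory is also the tool of
{\sc Bendikov, Saloff-Coste, Salvatori and Woess}~\cite{BSSW} on treebolic
space. The proof in \cite{BSW}, the only earlier one for $\Sol$ that we know,
follows \cite{BrWo}. It requires the heat and Green kernels, finiteness of the
latter at the bottom of the positive spectrum, a uniform Harnack inequality for
the Green kernel, the Martin compactification and the representation theorem.

We replace all of this with the \emph{three-point inequality}
\begin{equation}\label{eq:three}
h(x,y,z)\le h(x',y,z)+h(x,y',z)\qquad(h\in\Hc^+,\;\; x,x',y,y',z\in\R).
\end{equation}
It is an obvious consequence of the splitting. Our point is that it has a
direct proof of a few lines, and that a few more lines lead from it back to the
splitting. Neither minimal functions nor integral representations enter into
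these two steps.

In \S\ref{sect:basic} we state the local facts on elliptic equations that we
use. We also show that a fixed shift in $x$ has little effect on a positive
eigenfunction far up, and a shift in $y$ has little effect far down. This
observation comes from the proof of \cite[Thm.~6.1]{BSW}. In
\S\ref{sect:potential} we recall two classical items: greatest harmonic
minorants, and the minimal eigenfunctions of the hyperbolic plane. As in
\cite{BSW}, the latter are quoted from the literature.

In \S\ref{sect:main} we prove \eqref{eq:three}, the splitting and the theorem,
in that order. For \eqref{eq:three} we use translations and compactness to make
an extremal ratio attained, and then apply the strong minimum principle. This
is a familiar device; compare with the sliding method of
{\sc Berestycki and Nirenberg}~\cite{BN} and, for invariant operators, with
{\sc Lin and Pinchover}~\cite{LP}. The last step, from the splitting to the
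list of minimal functions, is a shortened form of the one in \cite{BSW}.

\section{Basic facts}\label{sect:basic}

Fix $\la\in\R$. By a \emph{solution} on an open subset of $\R^3$ we mean a
$C^2$-function $u$ with $\Lap_\ab u=\la u$ there. Our operator is elliptic with
smooth coefficients, so the following textbook facts apply; see
{\sc Gilbarg and Trudinger}~\cite{GT}.

\begin{itemize}
\item[(A)] \emph{Harnack inequality} \cite[Cor.~8.21]{GT}. For each compact
$K\subset\R^3$ there is $C_K$ such that $\max_K h\le C_K\min_K h$ for all
$h\in\Hc^+$. In particular, an element of $\Hc^+$ which has a zero vanishes
identically (the strong minimum principle).

\item[(B)] \emph{Compactness} \cite[Cor.~6.3, Thm.~6.17]{GT}. A locally
uniformly bounded sequence of solutions on an open set has a subsequence that
converges locally uniformly to a solution.

\item[(C)] \emph{Dirichlet problem} \cite[Thms.~3.1, 6.13]{GT}. Suppose that
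$\Hc^+\ne\{0\}$, and let $D$ be an open Euclidean ball. Each continuous
function on $\bd D$ has a unique continuous extension to $\overline D$ which is
a solution in $D$. An inequality between boundary values persists between the
extensions.
\end{itemize}
The theorems cited for (C) apply to operators without a term of order zero. One
reduces to that case by dividing the unknown by a strictly positive element of
$\Hc^+$.

By (A) and (B), the set
$$
\Bc=\{h\in\Hc^+ : h(\of)=1\}
$$
is compact for locally uniform convergence, and therefore equicontinuous.

The chain rule and \eqref{eq:product} show that $\Lap_\ab$ commutes with left
translations. These therefore preserve $\Hc$ and $\Hc^+$. Among them are the
horizontal shifts
$$
S_sh(x,y,z)=h(x+s,y,z) \AND T_th(x,y,z)=h(x,y+t,z)\,,\qquad s,t\in\R\,.
$$

\begin{lem}\label{lem:shift}
Fix $s,t\in\R$ and write $\zf=(x,y,z)$. Uniformly in $x$, $y$ and
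$h\in\Hc^+\setminus\{0\}$,
$$
\lim_{z\to+\infty}\frac{S_sh(\zf)}{h(\zf)}=1 \AND
\lim_{z\to-\infty}\frac{T_th(\zf)}{h(\zf)}=1\,.
$$
\end{lem}

\begin{proof}
The function $g(\xf)=h(\zf\cdot\xf)/h(\zf)$ belongs to $\Bc$. By
\eqref{eq:product}, the two quotients are $g(e^{-\pp z}s,0,0)$ and
$g(0,e^{\qq z}t,0)$. Now use the equicontinuity of $\Bc$ at $\of$.
\end{proof}

\section{Two tools from potential theory}\label{sect:potential}

The first tool is the greatest harmonic minorant of $\inf_x h(x,y,z)$. We
include its usual construction.

\begin{lem}\label{lem:minorant}
For every $h\in\Hc^+\setminus\{0\}$, the set
$$
M(h)=\{f\in\Hc : f\le S_sh \;\text{ for all }\; s\in\R\}
$$
has a greatest element, and this element is non-negative.
\end{lem}

\begin{proof}
Enumerate the rationals as $s_1,s_2,\dots$, and let $D_n$ be the Euclidean ball
with centre $\of$ and radius $n$. By (C), there is a solution $u_n$ on $D_n$
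with boundary values $\min_{k\le n}S_{s_k}h$, and
$$
f\le u_n\le S_{s_k}h \quad\text{on } D_n \qquad\text{for all }\; f\in M(h)
\;\text{ and }\; k\le n\,.
$$
This includes $f=0$. By (B) and a diagonal argument, a subsequence of $(u_n)$
converges to some $u\in\Hc^+$, which dominates every $f\in M(h)$. We have
$u\le S_sh$ for rational $s$, and by continuity for all $s$. Thus $u\in M(h)$.
\end{proof}

The second tool is the following classical theorem; see
{\sc Karpelevich}~\cite{Ka} or {\sc Sullivan}~\cite{Su}. Let
$\Delta=w^2(\bd_v^2+\bd_w^2)$ be the hyperbolic Laplacian on the half plane
$\{(v,w):w>0\}$, with origin $(0,1)$. The equation $\Delta F=\sigma F$ has a
positive solution if and only if $\sigma\ge-1/4$. In that case, with
$\beta=\frac12+\sqrt{\sigma+1/4}\,$, the minimal ones are
\begin{equation}\label{eq:classical}
w^\beta \AND \left(\frac{(\xi^2+1)\,w}{(\xi-v)^2+w^2}\right)^{\beta},
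\quad \xi\in\R\,.
\end{equation}
A change of variables, as in \cite[Lemma 5.3]{BSW}, accounts for curvature and
drift.

\begin{lem}\label{lem:plane}
The cone $\Hc^+\bigl(\Lap_\ab^{\Hb(\pp)},\la\bigr)$ is non-zero if and only if
$\la\ge-\ab^2/2$. Its minimal elements are then $e^{(\kappa-\ab)z}$ and the
kernels \eqref{eq:Poisson}.
\end{lem}

\begin{proof}
Write $f(x,z)=e^{-(\ab+\pp/2)z}F(v,w)$, where $v=\pp x$ and $w=e^{\pp z}$. Then
$$
2\,\Lap_\ab^{\Hb(\pp)}f
= e^{-(\ab+\pp/2)z}\Bigl(\pp^2\Delta F+\bigl(\tfrac14\pp^2-\ab^2\bigr)F\Bigr).
$$
Hence $\Lap_\ab^{\Hb(\pp)}f=\la f$ is equivalent to $\Delta F=\sigma F$ with
$\sigma+\frac14=(\ab^2+2\la)/\pp^2$. The correspondence is linear and preserves
order and the value at the origin. It takes the functions \eqref{eq:classical},
where now $\beta=\frac12+\frac{\kappa}{\pp}$, to the stated ones.
\end{proof}

\section{Positive eigenfunctions on $\Sol(\pp,\qq)$}\label{sect:main}

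We begin with the three-point inequality \eqref{eq:three}.

\begin{pro}\label{pro:three}
For all $h\in\Hc^+$ and $s,t\in\R$, we have $\;h\le S_sh+T_th$.
\end{pro}

\begin{proof}
Fix $s$ and $t$, and let $m$ be the infimum of
$$
R(h,\zf)=\frac{S_sh(\zf)+T_th(\zf)}{h(\zf)}
$$
over all $h\in\Hc^+\setminus\{0\}$ and $\zf=(x,y,z)\in\Sol$. Suppose that
$m<1$. By Lemma \ref{lem:shift}, there is $N$ such that for every such $h$,
\begin{equation}\label{eq:far}
R(h,\zf)\ge\frac{1+m}{2}>m \quad\text{whenever}\quad |z|>N.
\end{equation}
Also, $R(h,\zf)=R\bigl(g,(0,0,z)\bigr)$, where $g=S_xT_yh/h(x,y,0)\in\Bc$. So
$m$ is the infimum of the continuous function
$(g,z)\mapsto R\bigl(g,(0,0,z)\bigr)$ on the compact set $\Bc\times[-N,N]$, and
it is attained, say at $(g_0,z_0)$. The function
$$
S_sg_0+T_tg_0-m\,g_0\in\Hc
$$
is non-negative by the definition of $m$, and it vanishes at $(0,0,z_0)$. By
(A), it vanishes everywhere. Thus $R(g_0,\cdot)\equiv m$, which contradicts
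\eqref{eq:far}.
\end{proof}

Let $\Hc_1^+$ be the cone of all functions in $\Hc^+$ that do not depend on
$y$, and $\Hc_2^+$ the cone of those that do not depend on $x$. Here is the
splitting.

\begin{thm}\label{thm:split}
Every $h\in\Hc^+$ can be written as $h=h_1+h_2$ with $h_1\in\Hc_1^+$ and
$h_2\in\Hc_2^+$.
\end{thm}

\begin{proof}
We may assume that $h\ne0$. Let $h_2\ge0$ be the greatest element of $M(h)$.
The set $M(h)$ is invariant under each $S_s$, so that $S_sh_2\le h_2$ for all
$s\in\R$. Hence $h_2$ does not depend on $x$.

Put $h_1=h-h_2\in\Hc^+$ and fix $t$. Proposition \ref{pro:three}, applied to
$h_1$, gives
$$
h-T_th_1=h_2+(h_1-T_th_1)\le h_2+S_sh_1=S_sh \qquad\text{for all }\; s\in\R\,.
$$
Thus $h-T_th_1\in M(h)$, and so $h-T_th_1\le h_2$. This says that
$h_1\le T_th_1$. Since $t\in\R$ was arbitrary, $h_1$ does not depend on $y$.
\end{proof}

We can now read off the theorem of {\sc Brofferio, Salvatori and Woess}.

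\begin{thm}\label{thm:main}
Let $\pp,\qq>0$ and $\ab\in\R$. The cone $\Hc^+(\Lap_\ab,\la)$ on
$\Sol(\pp,\qq)$ is non-zero if and only if $\la\ge\la_{\min}=-\ab^2/2$. For
$\la>\la_{\min}$, the complete list of its minimal elements is
$$
P_\xi(x,y,z)=P_{\pp,\ab,\la}\bigl((x,z),\xi\bigr) \AND
Q_\eta(x,y,z)=P_{\qq,-\ab,\la}\bigl((y,-z),\eta\bigr)\,,
$$
where $\xi,\eta\in\R$. For $\la=\la_{\min}$, the complete list consists of
these functions and $e^{-\ab z}$.
\end{thm}

\begin{proof}
The projections onto the two planes identify $\Hc_1^+$ with
$\Hc^+\bigl(\Lap_\ab^{\Hb(\pp)},\la\bigr)$ and $\Hc_2^+$ with
$\Hc^+\bigl(\Lap_{-\ab}^{\Hb(\qq)},\la\bigr)$. So the first assertion follows
from Theorem \ref{thm:split} and Lemma \ref{lem:plane}. For $\la\ge\la_{\min}$,
that lemma also gives the minimal elements of the two subcones:
$$
\begin{aligned}
\text{in }\Hc_1^+:&\qquad P_\xi\;\;(\xi\in\R) \AND e^{(\kappa-\ab)z}\,;\\
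\text{in }\Hc_2^+:&\qquad Q_\eta\;\;(\eta\in\R) \AND e^{(-\kappa-\ab)z}\,.
\end{aligned}
$$

Let $h$ be minimal in $\Hc^+$, and split it as $h_1+h_2$. A non-zero summand is
proportional to $h$, so $h$ lies in at least one of the subcones. It is minimal
in each subcone that contains it. If it is none of the $P_\xi$ or $Q_\eta$,
then it depends only on $z$, so it lies in both subcones and appears in both
lists. This forces $h=e^{(\kappa-\ab)z}=e^{(-\kappa-\ab)z}$, that is,
$\la=\la_{\min}$ and $h=e^{-\ab z}$.

For the converse, let $f\in\Hc^+$, and split it as $f_1+f_2$. Suppose that
$f\le P_\xi$. Since $f_2$ does not depend on $x$, while $P_\xi(x,y,z)\to0$ as
$x\to\infty$ for fixed $y$ and $z$, we have $f_2=0$. Then $f\in\Hc_1^+$, where
$P_\xi$ is minimal, so $f$ is a multiple of $P_\xi$. Thus $P_\xi$ is minimal in
$\Hc^+$. The same argument, with $y\to\infty$ and the subcones interchanged,
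applies to $Q_\eta$.

Finally, suppose that $\la=\la_{\min}$ and $f\le e^{-\ab z}$. Now $e^{-\ab z}$
is minimal in both subcones. Hence $f_1$ and $f_2$ are multiples of it, and so
is $f$.
\end{proof}

\begin{rmk}
The splitting need not be unique, but the second summand of any splitting of
$h$ belongs to $M(h)$. The proof of Theorem \ref{thm:split} therefore singles
out the splitting with the largest second summand. Moreover, that proof and the
statements on which it rests use only \eqref{eq:product}, left invariance and
(A)--(C). So Proposition \ref{pro:three} and Theorem \ref{thm:split} hold, with
the same proofs, for every left-invariant elliptic operator of second order with
real coefficients on $\Sol(\pp,\qq)$. Mixed derivatives and horizontal drift
terms are allowed.
\end{rmk}

\end{document}
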